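\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\GG}{\mathscr{G}}

\title[Essential automorphisms in real rank two]{Rank two parabolic geometries with essential automorphisms and nonvanishing curvature}
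\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed non-flat regular normal parabolic geometries with essential automorphisms are known to exist for every nonrigid model $(G,P)$ with $G$ simple of real rank at least three, and for no model of real rank one. We construct them in real rank two. For the minimal parabolic in $\mathfrak{so}(2,n)$, $\mathfrak{su}(2,n)$, the split form of $\g_2$, and each complex simple Lie algebra of rank two, we give infinitely many closed examples with nowhere vanishing curvature and an automorphism that preserves no Weyl structure. We also prove that nonrigidity is no longer sufficient in rank two: for $\mathfrak{sl}_3\R$, nowhere vanishing curvature on a closed manifold forces the automorphism group to be compact.
\end{abstract}

\maketitle

\section{Introduction}
A conformal transformation is \emph{essential} when it preserves no metric in the conformal class. Ferrand \cite{Ferrand} and Obata \cite{Obata} proved that the round sphere is the only closed Riemannian conformal manifold admitting one. The notion extends to all parabolic geometries, with scales in place of metrics. By work of Frances \cite{RankOne} and Alt \cite{Alt}, so does the theorem, provided that the model $(G,P)$ has $G$ simple of real rank one.

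In real rank at least three, essential automorphisms do not even force flatness. Closed non-flat examples were found by Frances \cite{FrancesCounter} for conformal structures and by Case, Curry, and Matveev \cite{CCM} for CR structures. Erickson \cite{Erickson} then gave a construction for many parabolic models. Aldape \cite{Aldape} showed that it succeeds whenever $G$ is simple of real rank at least three and $(G,P)$ is nonrigid, that is, whenever the harmonic curvature is not forced to vanish.

These examples are quotients by a contraction that commutes with the essential flow. The two transformations come from independent elements in a hyperplane of a maximal split abelian subalgebra, so the method needs real rank at least three. Both \cite{Erickson} and \cite{Aldape} point this out and leave real rank two aside. To our knowledge, no closed non-flat regular normal example was known for any simple group of real rank two.

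We give such examples for the minimal parabolic in each of
\[\mathfrak{so}(2,n)\ (n\geq3),\quad \mathfrak{su}(2,n)\ (n\geq 2),\quad \mathfrak{so}_5\C,\quad \mathfrak{sl}_3\C,\quad \g_{2(2)},\quad \g_2^\C.\]
This is Theorem \ref{main}. The curvature of the examples vanishes nowhere, and the automorphisms preserve no Weyl structure at all. The latter property is stronger than being essential: the automorphisms in \cite{Erickson} and \cite{Aldape} do preserve a non-exact Weyl structure. In the other direction, Theorem \ref{rigid} shows that a closed geometry modeled on $\SL_3\R$ with nowhere vanishing curvature has compact automorphism group. Thus, among the nonrigid models of real rank two, some admit closed geometries with essential automorphisms and nowhere vanishing curvature, and some do not.

Our construction uses no contraction. We start from a closed geometry for a maximal parabolic and pass to its correspondence space, in the sense of \v{C}ap \cite{Cap}. In Section \ref{corr} we show that in real rank two this turns every automorphism with unbounded iterates into an essential one. Section \ref{spot} states the main results and treats $\SL_3\R$. Section \ref{examples} supplies the geometries from which we start. Most of them are familiar locally homogeneous spaces, but $\mathfrak{su}(2,n)$ needs a new construction.

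This does not settle real rank two. Among the nonrigid minimal parabolics, we leave open those of $\mathfrak{sl}_3\mathbb{H}$ and $\mathfrak{sp}(2,2)$. Among the maximal parabolics, we treat only those of $\mathfrak{sl}_3\R$. In particular, we make no claim about the Lorentzian Lichnerowicz conjecture: in our $\mathfrak{so}(2,n)$ examples, the automorphisms are isometries of a Lorentzian manifold and become essential only on its bundle of null lines.

\section{Preliminaries}
Our general reference is \cite{CS}. Base manifolds are assumed connected.

\subsection{Parabolic model geometries}\label{models}
Throughout, $\g$ is a simple real Lie algebra of real rank two and $G$ is its connected adjoint group. Complex Lie algebras are regarded as real ones, and parabolic subgroups are the normalizers of their Lie algebras.

Fix a maximal split abelian subalgebra $\mathfrak{a}$ with simple restricted roots $\alpha,\beta$, and let $E,E'\in\mathfrak{a}$ be the dual basis. The minimal parabolic $P=G_0\ltimes P_+$ has grading element $E_{\mathrm{gr}}=E+E'$, and $G_0$ is the product of a compact group with $\exp(\mathfrak{a})\cong\R^2$.

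We write $\g=\bigoplus_j\q_j$ for the eigenspace decomposition of $E$, and $Q=Q_0\ltimes Q_+$ for the maximal parabolic with Lie algebra $\q=\q_0\oplus\q_+$. Thus $P<Q$ and $\g_{-\beta}\subset\q$. The quotient $Q/P$ is the flag manifold of a group of real rank one, so it is a sphere of positive dimension. Note that the eigenvalues of $E'$ on $\q_+$ are nonnegative.

\subsection{Cartan geometries and their curvature}\label{facts}
Let $(\GG,\omega)$ be a Cartan geometry of type $(G,Q)$. The same definitions apply with $P$ and $E_{\mathrm{gr}}$ in place of $Q$ and $E$. Through $\omega$ and the Killing form, the curvature $\Omega=\mathrm{d}\omega+\frac12[\omega,\omega]$ becomes an equivariant function $\kappa:\GG\to\Lambda^2\q_+\otimes\g$. Its component $\kappa_j$ in the $j$-eigenspace of $E$ is said to have \emph{homogeneity} $j$. The geometry is \emph{regular} if $\kappa_j=0$ for $j\leq0$, and \emph{normal} if $\partial^*\kappa=0$, where $\partial^*$ is the Kostant codifferential. If $\partial$ denotes the Lie algebra differential, then $\mathrm{im}(\partial)\cap\ker(\partial^*)=\{0\}$. Elements of $\ker(\partial)\cap\ker(\partial^*)$ are called \emph{harmonic}, and the model is \emph{nonrigid} if there are nonzero harmonic 2-cochains of positive homogeneity.

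We use the following standard results.
\begin{enumerate}
\item[(F1)] Suppose the model is not of projective or contact projective type. Then every regular infinitesimal flag structure, such as a conformal structure or a $(2,3,5)$-distribution, is induced by a regular normal Cartan geometry, and isomorphisms of the structures lift uniquely to the geometries \cite[Theorem 3.1.14]{CS}.
\item[(F2)] A regular Cartan connection can be made normal by adding a form of positive homogeneity. This does not change the infinitesimal flag structure, and it changes $\kappa_1$ by a function with values in $\mathrm{im}(\partial)$ \cite[3.1.10 and 3.1.13]{CS}.
\item[(F3)] For a regular normal geometry, the lowest component $\kappa_j$ that is not identically zero is harmonic \cite[Theorem 3.1.12]{CS}.
\end{enumerate}
When $\g$ is complex, these also hold in the holomorphic category. A holomorphic regular normal geometry is regular and normal as a real geometry, because the real and complex codifferentials agree up to a constant factor on complex bilinear cochains.

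\subsection{Essential automorphisms}
A \emph{Weyl structure} for a geometry $(\GG,\omega)$ of type $(G,P)$ is a reduction $\mathscr{W}\subset\GG$ to the Levi subgroup $G_0$. A homomorphism $\lambda:G_0\to\R_+$ defines a \emph{bundle of scales} $(\GG/P_+)\times_\lambda\R_+$ when its derivative is orthogonal to no restricted root of $\p_+$. Sections of such a bundle are called \emph{scales}. Again, the definitions for $Q$ are the same. We use the notion of essential automorphism from \cite{Alt} and \cite{Erickson}.

\begin{definition}
An automorphism is \emph{essential} if it preserves no section of any bundle of scales.
\end{definition}

Each scale is parallel for exactly one Weyl structure \cite[Section 5.1]{CS}. Hence an automorphism that preserves no Weyl structure is essential. A compact group of automorphisms, on the other hand, preserves a scale by averaging.

The group $\Aut(\GG,\omega)$ is a closed group of isometries for the Riemannian metric on $\GG$ defined by $\omega$ and an inner product on $\g$, and it acts properly on $\GG$. We use this well-known fact in the following form.

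\begin{lemma}\label{proper}
Let $\Lambda\subseteq\Aut(\GG,\omega)$. If some compact set $C\subset\GG$ meets $\varphi(C)$ for every $\varphi\in\Lambda$, then $\Lambda$ is relatively compact.
\end{lemma}

There are two ways in which we will find such a set $C$. The first is the usual recurrence argument.

\begin{lemma}\label{recur}
Let $O$ be a nonempty open subset of the base that is invariant under $\Aut(\GG,\omega)$. Suppose that $O$ carries an invariant continuous positive density of finite mass, and that $\GG|_O$ has an invariant reduction to a compact subgroup. Then $\Aut(\GG,\omega)$ is compact.
\end{lemma}
\begin{proof}
A compact subset of $O$ with more than half of the mass meets each of its translates. Its preimage in the reduction is compact and has the same property.
\end{proof}

The second does not need an invariant density.

\begin{lemma}\label{jac}
A diffeomorphism between closed connected manifolds, equipped with smooth positive densities of equal mass, has Jacobian $1$ at some point.
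\end{lemma}
\begin{proof}
The Jacobian is continuous and has mean value $1$.
\end{proof}

\section{Correspondence spaces}\label{corr}
Let $(\GG,\omega)$ be a Cartan geometry of type $(G,Q)$ over $N$. Then $(\GG,\omega)$ is also a Cartan geometry of type $(G,P)$ over $M=\GG/P$, called the \emph{correspondence space} of $N$. The manifold $M$ is a sphere bundle over $N$, so it is closed if $N$ is. We recall its basic properties from \cite[2.3 and 2.4]{Cap}.

\begin{proposition}[\v{C}ap]\label{cap}
The correspondence space has the same curvature function as $N$, under the inclusion $\Lambda^2\q_+\otimes\g\subset\Lambda^2\p_+\otimes\g$, and it is normal if $N$ is. Since $Q/P$ is connected, the two geometries have the same automorphisms, and non-isomorphic geometries have non-isomorphic correspondence spaces.
\end{proposition}

Regularity is not inherited in general. It holds exactly when $\kappa$ takes its values in the sum of the positive eigenspaces of $E+E'$, and we will have to check this in each example.

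\begin{definition}
A diffeomorphism of a closed manifold is \emph{unbounded} if the derivatives of its iterates are not uniformly bounded.
\end{definition}

An unbounded automorphism of $N$ may well preserve a scale. On the correspondence space it cannot.

\begin{theorem}\label{lift}
Let $(\GG,\omega)$ be a Cartan geometry of type $(G,Q)$ over a closed manifold $N$, and let $\varphi$ be an automorphism that is unbounded on $N$. Then $\varphi$ preserves no Weyl structure of the correspondence space. In particular, it is essential there.
\end{theorem}
\begin{proof}
Define $\chi=(\chi_1,\chi_2):G_0\to\R_+^2$ by letting $\chi_1$ and $\chi_2$ be the absolute values of the determinants of the adjoint action on $\g/\q$ and on $\q/\p$. On $\exp(\R E)$, the character $\chi_1$ is nontrivial and $\chi_2$ is trivial, while $\chi_2$ is nontrivial on $\exp(\R E')$. Because $\dim(\mathfrak{a})=2$, it follows that $\chi$ is surjective with compact kernel.

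Choose a smooth positive density on $N$, and a smooth family of positive densities of mass $1$ on the fibers of $M\to N$. Through $\omega$, a point $u\in\GG$ lying over $x\in M$ and $y\in N$ identifies $\g/\q$ with $T_yN$, and $\q/\p$ with the vertical tangent space at $x$. Fix bases of $\g/\q$ and $\q/\p$, and let $v(u)\in\R_+^2$ be the pair of volumes of the two resulting frames. Then $v(ug)=\chi(g)v(u)$ for $g\in G_0$.

Suppose that $\varphi$ preserves a Weyl structure $\mathscr{W}$ over $M$. The set
\[C=\{u\in\mathscr{W}:v(u)=(1,1)\}\]
is a principal $\ker(\chi)$-bundle over $M$, so it is compact. Let $k\in\Z$. By Lemma \ref{jac}, the Jacobian of $\varphi^k$ on $N$ is $1$ at some point $y$. By the same lemma, the map induced by $\varphi^k$ from the fiber over $y$ to the fiber over $\varphi^k(y)$ has Jacobian $1$ at some point $x$. If $u\in C$ lies over $x$, then $v(\varphi^k(u))=v(u)$, so $\varphi^k(u)\in C$. By Lemma \ref{proper}, the powers of $\varphi$ lie in a compact group, which is impossible for an unbounded $\varphi$.
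\end{proof}

\section{Essential automorphisms on non-flat geometries}\label{spot}
\subsection{Outline}
Our main result is the following.

\begin{theorem}\label{main}
Let $\g$ be one of
\[\mathfrak{so}(2,n)\ (n\geq3),\quad \mathfrak{su}(2,n)\ (n\geq 2),\quad \mathfrak{so}_5\C,\quad \mathfrak{sl}_3\C,\quad \g_{2(2)},\quad \g_2^\C,\]
and let $P$ be a minimal parabolic subgroup of $G$. There are infinitely many pairwise non-isomorphic regular normal Cartan geometries of type $(G,P)$ over closed manifolds, each with nowhere vanishing curvature and an essential automorphism. The automorphism can be chosen to preserve no Weyl structure. In the first three cases, there is a flow of automorphisms $\varphi_t$ with this property for all $t\neq0$.
\end{theorem}

By Proposition \ref{cap} and Theorem \ref{lift}, it suffices to find, for one of the two maximal parabolics $Q$, regular normal geometries of type $(G,Q)$ over closed manifolds $N$ such that
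\begin{enumerate}
\item[(a)] the curvature vanishes nowhere;
\item[(b)] the correspondence space is regular;
\item[(c)] there is an unbounded automorphism, and in the first three cases a flow that is unbounded at all nonzero times;
\item[(d)] infinitely many non-isomorphic groups occur as $\pi_1(N)$.
\end{enumerate}
We do this in Section \ref{examples}, which completes the proof.

Up to isomorphism, the other simple Lie algebras of real rank two are $\mathfrak{sl}_3\R$, $\mathfrak{sl}_3\mathbb{H}$, $\mathfrak{sp}(2,n)$ with $n\geq2$, $\mathfrak{so}^*(10)$, $\mathfrak{e}_{6(-14)}$, and $\mathfrak{e}_{6(-26)}$. By Yamaguchi's list (see \cite{Yamaguchi} and \cite[Appendix B]{Aldape}), the minimal parabolic is nonrigid only for $\mathfrak{sl}_3\R$, $\mathfrak{sl}_3\mathbb{H}$, and $\mathfrak{sp}(2,2)$. For the rest, every regular normal geometry of type $(G,P)$ is flat. The next result shows that $\mathfrak{sl}_3\R$ cannot be added to Theorem \ref{main} either.

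\begin{theorem}\label{rigid}
Let $G=\SL_3\R$, with any proper parabolic subgroup. A regular normal Cartan geometry of this type over a closed manifold whose curvature vanishes nowhere has compact automorphism group. In particular, it has no essential automorphisms.
\end{theorem}

These geometries are projective surfaces and three-dimensional path geometries. Falbel, Mion-Mouton, and Veloso \cite{FMV} classified the closed three-dimensional path geometries with a noncompact group of automorphisms preserving a contact form. We assume no invariant contact form. Some hypothesis on the curvature is needed, as the Klein geometries and the flat examples of \cite{MM} show. The proof of Theorem \ref{rigid} takes up the rest of this section, in which ``invariant'' means invariant under all automorphisms.

\subsection{Projective surfaces}\label{surfaces}
A normal geometry of type $(\SL_3\R,Q)$ over a surface $\Sigma$ is a class of torsion-free connections related by $\hat\nabla_uv=\nabla_uv+\Upsilon(u)v+\Upsilon(v)u$ for one-forms $\Upsilon$. The connections in the class are the Weyl structures, and each embeds the frame bundle of $\Sigma$ in $\GG$. Put $K=\Lambda^2T^*\Sigma$. The curvature of the geometry is the Liouville tensor $L\in\Gamma(K\otimes T^*\Sigma)$. For a connection in the class with symmetric Ricci tensor, it is given, up to a constant factor, by
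\begin{equation}\label{liouville}
L(u,v)w=(\nabla_u\Ric)(v,w)-(\nabla_v\Ric)(u,w).
\end{equation}
For these facts, see \cite[4.1.5]{CS} and \cite{BDE}. The isomorphism $T^*\Sigma\cong K\otimes T\Sigma$ turns $L$ into a section $Y$ of $K^2\otimes T\Sigma$, which spans $\ker(L)$ wherever it is nonzero. The induced connection on $K$ changes by $-3\Upsilon$, so
\begin{equation}\label{change}
\hat\nabla_uY=\nabla_uY-5\Upsilon(u)Y+\Upsilon(Y)u.
\end{equation}

\begin{proposition}\label{projective}
If $\Sigma$ is closed and $Y$ vanishes nowhere, then the automorphism group is compact.
\end{proposition}
\begin{proof}
Suppose that it is not compact. We will repeatedly use the following principle.
\begin{enumerate}
\item[$(*)$] Let $s$ be an invariant section of $K^j$ with $j>0$. If $\{s\neq0\}$ carries an invariant smooth line field transverse to $Y$, then $s=0$.
\end{enumerate}
To see this, note that $|s|^{1/j}$ is an invariant density of finite mass on $\{s\neq0\}$. It is parallel for exactly one connection in the class, and it turns $Y$ into an invariant vector field. Up to sign, exactly one vector in the transverse line completes this vector field to a frame of unit area. So over $\{s\neq 0\}$ we have an invariant reduction of $\GG$ to a finite group, and this set is empty by Lemma \ref{recur}.

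By \eqref{change}, the section $\nu=Y\wedge\nabla_YY$ of $K^5$ does not depend on $\nabla$. (It is a classical invariant of Liouville; see \cite{BDE}.) Where $\nu\neq0$, take the connection making $\nu$ parallel. Then $\nabla_YY$ spans an invariant line transverse to $Y$, so $\nu=0$ by $(*)$. Hence $\nabla Y$ preserves the line of $Y$, which means that it is uniquely the sum of a multiple of the identity and a term $\eta\otimes Y$ with $\eta$ a one-form. By \eqref{change}, exactly one connection in the class satisfies
\[\nabla Y=a\cdot\id\]
for some $a\in\Gamma(K^2)$. From now on, $\nabla$ denotes this invariant connection.

Write its curvature as $R=-\frac12\varrho\otimes\id+R_0$, where $R_0$ is trace-free and $\varrho\in\Gamma(K)$ is the curvature of $K$. Applying $(*)$ to $Y\wedge R_0Y\in\Gamma(K^4)$ and the line of $R_0Y$, we find that $R_0Y=mY$ for some $m\in\Gamma(K)$. Applying it to $m$ and the second eigenline of $R_0$, we get $R_0Y=0$. Applying it to $\nabla_Y\varrho\in\Gamma(K^3)$ and the line $\ker(\nabla\varrho)$, we get $\nabla_Y\varrho=0$.

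The Ricci identity for $Y$ now reads
\[(\nabla_ua)v-(\nabla_va)u=2\varrho(u,v)Y+R(u,v)Y=\tfrac32\varrho(u,v)Y.\]
In dimension two we have $\varrho(u,v)Y=\varrho(Y,v)u-\varrho(Y,u)v$, so
\begin{equation}\label{da}
\nabla_ua=-\tfrac32\varrho(Y,u).
\end{equation}
Differentiating \eqref{da} and using the Ricci identity for $a$ gives
\[2a\varrho=-\tfrac32(\nabla_Y\varrho+2a\varrho)=-3a\varrho.\]
Thus $a$ vanishes on the open set $\{\varrho\neq0\}$, and then \eqref{da} shows that this set is empty. Hence $\varrho=0$ and $a$ is parallel. If $a$ were nonzero, the vector field $Y/a$ would have divergence $2$ for the parallel density $|a|^{1/2}$, which is impossible on a closed surface. So $Y$ and $L$ are parallel.

Since $\varrho=0$ and $RY=0$, the Ricci tensor is symmetric and has $Y$ in its kernel. Therefore $\Ric=r\,L\otimes L$ for some $r\in\Gamma(K^{-2})$, and \eqref{liouville} becomes $L=(\nabla r\wedge L)\otimes L$. It follows that $\ker(\nabla r)$ is an invariant line field, transverse to $Y$ on all of $\Sigma$.

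Finally, fix any smooth positive density $\mu$ on $\Sigma$. The frames $(e_1,e_2)$ of unit area with $e_1=Y/\mu^2$ and $e_2\in\ker(\nabla r)$ form a compact set, which $\nabla$ embeds in $\GG$. By Lemma \ref{jac}, each automorphism has Jacobian $1$ somewhere, and there it maps such a frame to another one. Lemma \ref{proper} now contradicts our assumption.
\end{proof}

\subsection{Three-dimensional path geometries}
It remains to treat the Borel subgroup, which we do by reducing to the case of surfaces.

\begin{proof}[Proof of Theorem \ref{rigid}]
The two maximal parabolics are exchanged by an automorphism of $\SL_3\R$, so both are covered by Proposition \ref{projective}. Let $(\GG,\omega)$ be of type $(\SL_3\R,P)$ over $M$. Put $\delta=\alpha+\beta$ and choose root vectors $\eta_\nu\in\g_\nu$. By Kostant's theorem \cite[Theorem 3.3.5]{CS}, the harmonic 2-cochains are spanned by $\eta_\alpha\wedge\eta_\delta\otimes\eta_\alpha$ and $\eta_\beta\wedge\eta_\delta\otimes\eta_\beta$. These have homogeneity $4$, and the largest possible homogeneity is $5$. So (F3) gives
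\[\kappa=\eta_\alpha\wedge\eta_\delta\otimes(k_\alpha\eta_\alpha+k'_\alpha\eta_\delta)+\eta_\beta\wedge\eta_\delta\otimes(k_\beta\eta_\beta+k'_\beta\eta_\delta)=:\kappa^\alpha+\kappa^\beta.\]
Each of $\kappa^\alpha$ and $\kappa^\beta$ is $P$-equivariant, and $k_\alpha$ and $k_\beta$ define sections of line bundles of weights $3\alpha+\beta$ and $\alpha+3\beta$. These weights are orthogonal to no root. Hence $|k_\alpha|$ defines an invariant scale, and so an invariant Weyl structure, wherever it is nonzero.

Evaluate the $\g_\alpha$-component of the Bianchi identity $\mathrm{d}\Omega+[\omega,\Omega]=0$ on $\omega^{-1}(\eta_{-\alpha})$, $\omega^{-1}(\eta_{-\beta})$, and $\omega^{-1}(\eta_{-\delta})$. This gives
\begin{equation}\label{bianchi}
\big(\omega^{-1}(\eta_{-\beta})\cdot k_\alpha\big)\eta_\alpha+k'_\alpha[\eta_{-\beta},\eta_\delta]=0.
\end{equation}
In particular, $\{k_\alpha\neq0\}$ is dense in $\{\kappa^\alpha\neq0\}$, and likewise for $\beta$.

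Suppose first that $O=\{k_\alpha k_\beta\neq0\}\subseteq M$ is nonempty. The function $|k_\alpha k_\beta|^{1/2}$ has weight $2\alpha+2\beta$, the sum of the positive roots, so it is an invariant continuous density on $M$. Over $O$, the equations $|k_\alpha|=|k_\beta|=1$ reduce the invariant Weyl structure to a finite group. Lemma \ref{recur} then applies.

Otherwise, the open sets $\{\kappa^\alpha\neq0\}$ and $\{\kappa^\beta\neq0\}$ are disjoint. They cover the connected manifold $M$, so we may assume that $\kappa=\kappa^\alpha$.

If $k_\alpha$ has no zeros, fix a smooth positive density on $M$ and a basis of $\g/\p$. Consider the points of the invariant Weyl structure at which $|k_\alpha|=1$ and the induced frame has unit volume. They form a compact set, because $3\alpha+\beta$ and $2\alpha+2\beta$ are independent. By Lemma \ref{jac}, this set meets each of its translates, so Lemma \ref{proper} applies.

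If $k_\alpha$ has zeros, then $k'_\alpha\neq0$ along them. By \eqref{bianchi}, the zero set is then a closed invariant surface in $M$, transverse to the line field defined by $\q/\p\cong\g_{-\beta}$. Let $\Sigma$ be one of its components. By transversality, the restriction of $\omega$ to $\GG|_\Sigma$ extends to a Cartan connection of type $(G,Q)$ on $\GG|_\Sigma\times_PQ$. Along $\GG|_\Sigma$, its curvature is $\kappa^\alpha$. This vanishes nowhere and lies in $\Lambda^2\q_+\otimes\q_+$, which is contained in $\ker(\partial^*)$ because $\q_+$ is abelian. By Proposition \ref{projective}, the new geometry has compact automorphism group. The stabilizer of $\Sigma$ in $\Aut(\GG,\omega)$ acts on it, and so has relatively compact orbits in the closed subset $\GG|_\Sigma$. By Lemma \ref{proper}, the stabilizer is relatively compact. Since it has finite index, $\Aut(\GG,\omega)$ is compact.
\end{proof}

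\section{Examples}\label{examples}
We now prove Theorem \ref{main} by verifying conditions (a)--(d) in each case. Below, $\K$ is $\R$ or $\C$, and $e,f,h$ are left-invariant vector fields on $\SL_2\K$ with $[h,e]=2e$, $[h,f]=-2f$, and $[e,f]=h$.

In the first two examples, $N$ is the product of a torus with $\Gamma\backslash\SL_2\K$, where $\Gamma$ is a torsion-free cocompact lattice. The quotient of $\pi_1(N)$ by its center is then $\Gamma$. There are infinitely many non-isomorphic such lattices, so (d) holds for these examples.

\subsection{Null lines: $\mathfrak{so}(2,n)$ and $\mathfrak{so}_5\C$}\label{causal}
For $\g=\mathfrak{so}(2,n)$, let $Q$ be the stabilizer of a null line. Geometries of type $(G,Q)$ are $n$-dimensional conformal Lorentzian structures, and the correspondence space is the bundle of null lines. Geometries of type $(G,P)$ are studied as causal structures in \cite{Makhmali}.

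Give $\Gamma\backslash\SL_2\R$ the Lorentzian metric whose only nonzero products are $g(e,f)=1$ and $g(h,h)=4$. Metrics of this kind are standard examples with noncompact isometry group \cite{Zeghib}. Let $N$ be the product with a flat Riemannian torus of dimension $n-3$. Right translation by $\exp(-th)$ fixes $h$ and multiplies $e$ and $f$ by $\exp(2t)$ and $\exp(-2t)$. So it is an isometry, unbounded for $t\neq0$, which gives (c).

The nonzero covariant derivatives of the frame are
\[\nabla_ef=\tfrac12h,\quad\nabla_fe=-\tfrac12h,\quad\nabla_eh=-2e,\quad\nabla_fh=2f.\]
It follows that the only nonzero component of the Ricci tensor is $\Ric(h,h)=-8$. The scalar curvature is constant and
\[(\nabla_e\Ric)(f,h)-(\nabla_f\Ric)(e,h)=8,\]
so for $n=3$ the Cotton tensor vanishes nowhere. For $n>3$, suppose that the Weyl tensor vanishes at a point, and let $\mathsf{P}$ be the Schouten tensor. If $w$ is a unit vector tangent to the torus and $u,v$ are tangent to the first factor, then $R(u,w)w=0$ gives $\mathsf{P}(u,v)=-\mathsf{P}(w,w)g(u,v)$. The first factor would then have constant curvature at that point, but it is not Einstein. This proves (a).

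The normal conformal Cartan connection is torsion-free, so $\kappa$ lies in $\Lambda^2\q_+\otimes\q$. The eigenvalues of $E_{\mathrm{gr}}$ are at least $1$ on $\q_+$. They are at least $-1$ on $\q$, since $2\beta$ is not a restricted root. This proves (b).

For $\g=\mathfrak{so}_5\C$, the same formulas define a holomorphic conformal structure on $N=\Gamma\backslash\SL_2\C$, and the argument for $n=3$ applies unchanged.

\subsection{$(2,3,5)$-distributions: $\g_{2(2)}$ and $\g_2^\C$}
Let $\alpha$ be the short simple root. By (F1), a real or holomorphic $(2,3,5)$-distribution determines a regular normal geometry of type $(G,Q)$. Its harmonic curvature, the Cartan quartic, has homogeneity $4$ \cite[4.3.2]{CS}, so $\kappa_j=0$ for $j<4$ by (F3). The highest root is $3\alpha+2\beta$, so the eigenvalues of $E'$ on $\Lambda^2\q_+\otimes\g$ are at least $-2$. Thus (b) always holds.

Let $A\in\SL_2\Z$ have eigenvalues $\exp(\pm2t)$ with $t>0$, and eigenvectors $v_\pm$. On $\SL_2\K\times\K^2$, consider the left-invariant distribution spanned by $e+v_+$ and $f+v_-$. It is a $(2,3,5)$-distribution, because
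\[[e+v_+,f+v_-]=h,\quad[h,e+v_+]=2e,\quad[h,f+v_-]=-2f.\]
Over $\C$, it is the complexification of the distribution of a ball rolling on a plane; compare \cite{BM}. It descends to the quotient $N$ by $\Gamma\times\Z^2$ or $\Gamma\times\Z[i]^2$. So does the map $(s,v)\mapsto(s\exp(-th),Av)$, which multiplies the two spanning vector fields by $\exp(\pm2t)$. This gives (c).

For (a), we work on $\SL_2\K\times\K^2$. Its right-invariant vector fields lift to vector fields on $\GG$ that preserve $\omega$, and any two such lifts satisfy
\[\Omega(\xi,\xi')=\omega([\xi,\xi'])+[\omega(\xi),\omega(\xi')].\]
At a zero of $\Omega$, the map $\xi\mapsto-\omega(\xi)$ would be an injective $\K$-linear homomorphism of Lie algebras. So $\mathfrak{sl}_2\C\oplus\C^2$ would embed in $\g_2^\C$. But the centralizer of a copy of $\mathfrak{sl}_2\C$ in $\g_2^\C$ is reductive of rank at most one, so it contains no two-dimensional abelian subalgebra. This proves (a).

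\subsection{Almost complex surfaces: $\mathfrak{sl}_3\C$}
Let $J$ be an almost complex structure on a four-manifold, and let $\nabla$ be a connection with $\nabla J=0$ whose torsion is conjugate-linear in both arguments. The pair $(J,\nabla)$ determines, functorially, a normal geometry of type $(G,Q)$. The component $\kappa_1$ of its curvature is the torsion of $\nabla$, which is a nonzero constant multiple of the Nijenhuis tensor of $J$ \cite[Section 2]{CEMN}.

Here (b) always holds. Indeed, the only part of $\Lambda^2\q_+\otimes\g$ on which $E_{\mathrm{gr}}$ is not positive is $\Lambda^2\g_\alpha\otimes\g_{-\alpha-\beta}$. The corresponding component of $\kappa$ is obtained by restricting the torsion to a complex line, and an alternating conjugate-bilinear map vanishes on complex lines.

We use Kodaira--Thurston manifolds. Give $\R^4$ the group law
\[(x_1,x_2,y_1,y_2)(x_1',x_2',y_1',y_2')=(x_1+x_1',\,x_2+x_2',\,y_1+y_1',\,y_2+y_2'+x_1y_1'),\]
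and let $N=\Gamma_k\backslash\R^4$, where $\Gamma_k=\Z^3\times\frac1k\Z$ and $k\geq1$. The torsion subgroup of $H_1(N;\Z)$ has order $k$, which gives (d). Define $J$ by declaring the left-invariant forms
\[\theta^1=\mathrm{d}x_1+i\,\mathrm{d}x_2,\qquad\theta^2=\mathrm{d}y_1+i(\mathrm{d}y_2-x_1\mathrm{d}y_1)\]
to have type $(1,0)$. The $(0,2)$-part of $\mathrm{d}\theta^2$ is $-\frac i4\bar\theta^1\wedge\bar\theta^2$, so the Nijenhuis tensor vanishes nowhere. This gives (a).

Let $\nabla^0$ be the connection making $\theta^1$ and $\theta^2$ parallel. Let $T'$ be the complex bilinear part of its torsion, and let $T''$ be the part that is conjugate-linear in the first argument and complex linear in the second. Then $\nabla_uv=\nabla^0_uv-\frac12T'(u,v)-T''(u,v)$ is a connection of the required kind. The map
\[\varphi(x_1,x_2,y_1,y_2)=(x_1,\,x_2,\,y_1+2x_1,\,y_2+x_1^2+2x_2)\]
is a group automorphism preserving $\Gamma_k$, with $\varphi^*\theta^1=\theta^1$ and $\varphi^*\theta^2=\theta^2+2\theta^1$. So it is unbounded on $N$ and preserves $J$ and $\nabla^0$, hence also $\nabla$. This gives (c).

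\subsection{Planes in the Heisenberg group: $\mathfrak{su}(2,n)$}
Since $\mathfrak{su}(2,2)\cong\mathfrak{so}(2,4)$, we may assume that $n\geq3$. We take $Q$ to be the stabilizer of a null complex 2-plane. An open subset of $G/Q$ parametrizes the cosets of null complex lines in a Heisenberg group, and we will deform this family of lines. The idea of studying a left-invariant family of subspaces in a Heisenberg group appears, for holomorphic Legendrian cone structures, in \cite{Hwang} and \cite{HwangThe}. The idea of deforming by a homogeneous holomorphic function of degree two comes from special K\"ahler geometry \cite{Freed}.

\subsubsection*{The grading}
Let $V=\C^n$, with
\[\langle u,v\rangle=-u_0\bar v_0+u_1\bar v_1+\cdots+u_{n-1}\bar v_{n-1},\qquad\sigma=\Imag\langle\cdot,\cdot\rangle.\]
The element $E'$ defines the contact grading of $\g$. Its negative part is the Heisenberg algebra $\mathfrak{h}=V\oplus\R$ with bracket $\sigma$, and its degree zero part is $\R E'\oplus\uu(V)$. If $H$ denotes the Heisenberg group, then $H\rtimes\mathrm{U}(V)<G$.

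Write $V=\ell\oplus U\oplus\ell'$, where $\ell=\C v_*$ and $\ell'$ are null lines and $U=(\ell\oplus\ell')^\perp$. We may take $E-E'$ to be the element of $\uu(V)$ that acts on these summands by $1$, $0$, and $-1$. It grades $\uu(V)$ as $\uu_{-2}\oplus\cdots\oplus\uu_2$, where $\dim(\uu_{\pm2})=1$ and the nonnegative part $\uu_{\geq0}$ is the stabilizer of $\ell$. Then
\[\q_{-2}=\R\oplus\ell'\oplus\uu_{-2},\qquad\q_{-1}=U\oplus\uu_{-1},\qquad\q\cap(\mathfrak{h}\oplus\uu(V))=\ell\oplus\uu_{\geq0},\]
and $\g_{-\beta}=\ell$. We identify $\uu_{-1}$ with $U$ by evaluation on $v_*$, and write elements of $\q_{-1}$ as pairs $(u,y)\in U\oplus U$.

\subsubsection*{The family of planes}
For $Z\in V$ with $Z_0\neq0$, put
\[F(Z)=(Z_1^3+\cdots+Z_{n-1}^3)/Z_0.\]
Its Hessian $F''$ is homogeneous of degree zero, so $F'''_Z(Z,\cdot,\cdot)=0$. Define a conjugate-linear map $S_Z:V\to V$ by $\langle v,S_Zu\rangle=F''_Z(u,v)$, and put $A_Z=\id+\epsilon S_Z$ for a small $\epsilon>0$. Because $F''$ is symmetric,
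\[\sigma(A_Zu,A_Zv)=\Imag\langle u,v\rangle_Z,\quad\text{where}\quad\langle u,v\rangle_Z:=\langle u,v\rangle-\epsilon^2\langle S_Zv,S_Zu\rangle\]
is again a Hermitian form.

For $\epsilon=0$, the equation $\langle Z,Z\rangle_Z=0$ defines the unit sphere in the affine hyperplane $\{Z_0=1\}$. For small $\epsilon$, it defines a nearby hypersurface $\Sigma\cong S^{2n-3}$, depending smoothly on $\epsilon$, along which $\langle\cdot,\cdot\rangle_Z$ has the signature of $\langle\cdot,\cdot\rangle$. For $Z\in\Sigma$, the real plane $\Pi_Z=A_Z(\C Z)$ is $\sigma$-isotropic, so $\exp(\Pi_Z)$ is a subgroup of $H$. The group $H$ acts from the left on
\[X=\{(g\exp(\Pi_Z),Z):g\in H,\ Z\in\Sigma\}.\]
Let $W=\{u\in V:u_0=0\}$ and $H_W=\exp(W\oplus\R)$. We have $V=W\oplus\Pi_Z$ for all $Z\in\Sigma$ when $\epsilon=0$, and hence also for small $\epsilon$. Therefore $X\cong H_W\times\Sigma$.

\subsubsection*{The Cartan connection}
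Locally on $\Sigma$, choose a smooth family of complex linear isometries $B_Z:(V,\langle\cdot,\cdot\rangle)\to(V,\langle\cdot,\cdot\rangle_Z)$ with $B_Zv_*=Z$. Then $a=AB$ takes values in $\mathrm{Sp}(V,\sigma)$, and $a_Z\ell=\Pi_Z$. Define a symmetric complex trilinear form on $V$, and a symmetric conjugate-bilinear map $c:U\times U\to U$, by
\[C(u,v,w)=\epsilon F'''_Z(Bu,Bv,Bw),\qquad\langle w,c(u,v)\rangle=C(u,v,w)\ \text{ for }u,v,w\in U.\]
Note that $C(v_*,\cdot,\cdot)=0$.

\begin{lemma}\label{torsion}
The manifold $X$ carries an $H$-invariant regular normal geometry of type $(G,Q)$. In the local gauge determined by $B$, the component $\kappa_1$ is the map $\tau:\Lambda^2\q_{-1}\to\q_{-1}$ given by
\[\tau\big((u,y),(u',y')\big)=\big(c(y',u)-c(y,u'),\,0\big).\]
\end{lemma}
\begin{proof}
Write $a^{-1}\mathrm{d}a=\gamma+\rho$, where $\gamma$ is complex linear, hence $\uu(V)$-valued, and $\rho$ is conjugate-linear. We have
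\begin{align*}
\sigma(v,a^{-1}\mathrm{d}a\,u)&=\epsilon\Imag\langle Bv,\mathrm{d}S\,Bu\rangle+\epsilon^2\Imag\langle SBv,\mathrm{d}S\,Bu\rangle\\
&\quad+\Imag\langle Bv,\mathrm{d}B\,u\rangle_Z.
\end{align*}
Replacing $(u,v)$ by $(iu,iv)$ changes the sign of the first term and fixes the other two. So the first term is $\sigma(v,\rho u)$, and $\langle v,\rho u\rangle=C(B^{-1}\mathrm{d}Z,u,v)$. In particular, $\rho\ell=0$ and $\rho V\subseteq\ell^\perp=\ell\oplus U$. Since $(\mathrm{d}A)Z=0$, we also have $\mathrm{d}a\,v_*=\mathrm{d}(AZ)=A\,\mathrm{d}Z$. Altogether,
\begin{equation}\label{rho}
\gamma v_*=B^{-1}\mathrm{d}Z,\qquad\langle v,\rho u\rangle=C(\gamma v_*,u,v).
\end{equation}
The form $\mathrm{d}Z$ is injective with values in $W$, which meets $\C Z$ trivially. So, counting dimensions, $\gamma$ induces isomorphisms $T_Z\Sigma\to\uu(V)/\uu_{\geq0}$.

Let $\omega_H$ be the Maurer--Cartan form of $H$. On $H\times\Sigma$, locally in $\Sigma$, consider the form $\vartheta=a^{-1}\omega_H+\gamma$ with values in $\mathfrak{h}\oplus\uu(V)\subset\g$. Modulo $\q$, it is surjective, and its kernel is the vertical bundle of $H\times\Sigma\to X$. The sum $\vartheta+\rho$ is the pullback of the Maurer--Cartan form of $H\rtimes\mathrm{Sp}(V,\sigma)$ under $(g,Z)\mapsto ga_Z$.

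Now pull $\vartheta$ back to $X$ by a local section. Changing the section or $B$ multiplies $ga_Z$ on the right by a function $q$ with values in $\exp(\ell)\rtimes\mathrm{Stab}_{\mathrm{U}(V)}(v_*)<Q$. Because $\rho\ell=0$, the form $\Ad_{q^{-1}}\rho$ still takes values in the conjugate-linear part of $\mathfrak{sp}(V,\sigma)$. Hence $\vartheta$ changes to $\Ad_{q^{-1}}\vartheta+q^{-1}\mathrm{d}q$. These forms are therefore the gauges of an $H$-invariant Cartan geometry of type $(G,Q)$ on $X$.

By the Maurer--Cartan equation, its curvature is
\[\mathrm{d}\vartheta+\tfrac12[\vartheta,\vartheta]=-\rho\wedge\vartheta_V-\rho\wedge\rho,\]
where $\vartheta_V$ is the $V$-component of $\vartheta$. The first term on the right takes values in $\ell\oplus U\subset\q\oplus\q_{-1}$. The second takes values in $\uu(V)$ and annihilates $\ell$, so it takes values in $\q$. Thus the geometry is regular, and by \eqref{rho} the homogeneity one part of its curvature is $\tau$.

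Normalize the connection by (F2). The action of $H$ lifts to the normal geometry by (F1), and $\kappa_1-\tau\in\mathrm{im}(\partial)$. To conclude that $\kappa_1=\tau$, we need only show that $\partial^*\tau=0$. Consider the circle in $\mathrm{U}(V)\cap Q_0$ that acts by scalars on $U$ and trivially on $\ell\oplus\ell'$. Its weights on $\g$ are $0$ and $\pm1$, so its weights on $\q_+\otimes\g$ have absolute value at most $2$. Since $c$ is conjugate-bilinear, $\tau$ has weights $\pm3$. As $\partial^*$ is equivariant, $\partial^*\tau=0$.
\end{proof}

\begin{lemma}\label{suregular}
The correspondence space of $X$ is regular.
\end{lemma}
\begin{proof}
We must show that $\kappa_j$ involves only eigenvalues of $E'$ greater than $-j$. The eigenvalues of $E'$ on $\Lambda^2\q_+\otimes\g$ are at least $-2$, so this holds for $j\geq3$.

A cochain with eigenvalue $-2$ lies in $\Lambda^2(\uu_1\oplus\uu_2)\otimes\R$, where $\R\subset\q_{-2}$ is the center of $\mathfrak{h}$. If it has homogeneity $2$, then it lies in $\Lambda^2\uu_2\otimes\R=\{0\}$. This settles $j=2$.

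The cochain $\tau$ has eigenvalue $0$ for $E'$. An element $\lambda v_*\in\ell$ acts on $\q_{-1}$ by $(u,y)\mapsto(-\lambda y,0)$, and so it annihilates $\tau$, by the symmetry of $c$. Since $\ell$ is the only negative eigenspace of $E'$ in $\q_0$, the Poincar\'e--Birkhoff--Witt theorem shows that $E'$ has nonnegative eigenvalues on the $\q_0$-module generated by $\tau$. The group $Q_0$ is generated by its identity component and $G_0$, which centralizes $E'$, and $\kappa_1$ is constant along $Q_+$-orbits. So the eigenvalues occurring in $\kappa_1$ are nonnegative at every point of $\GG$.
\end{proof}

\begin{lemma}\label{sucurved}
For small $\epsilon>0$, the curvature of $X$ vanishes nowhere.
\end{lemma}
\begin{proof}
Let $D_Z=\{w\in W:\langle w,Z\rangle_Z=0\}$. This is a complex hyperplane of $W$, and $B(\ell\oplus U)=\C Z\oplus D_Z$. For $w\in W$ we have $F'''_Z(w,w,w)=6(w_1^3+\cdots+w_{n-1}^3)$. So $\tau$ vanishes over $Z$ exactly when this cubic vanishes on $D_Z$. For $n\geq4$, the cubic has no linear factor, and we are done.

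For $n=3$, the component $\tau$ does have zeros, and we show that the full curvature is nonzero there. Identify $U$ with $\C$ by a unit vector, so that $c(y,u)=\overline{byu}$ for a local complex function $b$ on $\Sigma$. Suppose that $\kappa$ vanishes at a point over $Z$. The Bianchi identity gives $\mathrm{d}\Omega=0$ at that point. Restrict the $\q_{-1}$-component of this equation, in our gauge, to the distribution corresponding to $\q_{-1}$. Since $\kappa$ vanishes at the point, only the derivative of $\kappa_1=\tau$ contributes, and we get
\[\mathrm{d}b\wedge u\wedge y=0,\]
where $u$ and $y$ are the coordinates on $\q_{-1}$. By \eqref{rho}, the distribution projects onto $D_Z\subset T_Z\Sigma$, and $y$ descends to a complex linear coordinate on $D_Z$. Hence $b(Z)=0$, and $\mathrm{d}b|_{D_Z}$ is complex linear.

Now, $b$ is a nonvanishing multiple of $w_1^3+w_2^3$, where $w$ is a local section spanning $D$. This cubic has simple zeros on $\mathbb{P}(W)\cong\C\mathbb{P}^1$. So the derivative of the map $Z\mapsto D_Z\in\mathbb{P}(W)$ must also be complex linear on $D_Z$. But for $\epsilon=0$, this map is $Z\mapsto[\bar Z_2:-\bar Z_1]$, whose derivative on $D_Z$ is conjugate-linear and nonzero at every point of the sphere. By compactness, the conjugate-linear part remains nowhere zero for small $\epsilon$. This is a contradiction.
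\end{proof}

\subsubsection*{The compact quotient}
Let $\Gamma$ be a lattice in the Heisenberg group $H_W$, and put $N=\Gamma\backslash X\cong(\Gamma\backslash H_W)\times S^{2n-3}$. Lemmas \ref{suregular} and \ref{sucurved} give (b) and (a). The torsion subgroup of $\Gamma/[\Gamma,\Gamma]$ can be made arbitrarily large, which gives (d).

Finally, the vector $\xi=(1,0,\dots,0)$ is orthogonal to $W$. So $\exp(t\xi)$ commutes with $H_W$ and defines a flow of automorphisms $\varphi_t$ of $N$. Let $w(Z)$ be the projection of $\xi$ to $W$ along $\Pi_Z$. Since $\sigma(w(Z),\xi-w(Z))=0$, we have
\[\varphi_t(\Gamma g,Z)=\big(\Gamma g\exp(t\,w(Z)),Z\big).\]
For $\epsilon=0$ we have $w(Z)=\xi-Z$, so $w$ is nonconstant for small $\epsilon$. Pulling back by $\varphi_t$ adds $t\,\mathrm{d}w$ to the $W$-component of the Maurer--Cartan form of $H_W$. Hence $\varphi_t$ is unbounded for every $t\neq0$. This gives (c), and completes the proof of Theorem \ref{main}.\qed

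\begin{thebibliography}{99}

\bibitem{Aldape} T. Aldape, \emph{Failure of Lichnerowicz-type result in parabolic geometries of real rank at least $3$}, arXiv:2509.12542.

\bibitem{Alt} J. Alt, \emph{Essential parabolic structures and their infinitesimal automorphisms}, SIGMA \textbf{7} (2011), 039.

\bibitem{BM} G. Bor and R. Montgomery, \emph{$G_2$ and the rolling distribution}, Enseign. Math. \textbf{55} (2009), 157--196.

\bibitem{BDE} R. Bryant, M. Dunajski, and M. Eastwood, \emph{Metrisability of two-dimensional projective structures}, J. Differential Geom. \textbf{83} (2009).

\bibitem{CEMN} D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev, and K. Neusser, \emph{C-projective geometry}, Mem. Amer. Math. Soc. \textbf{267} (2020), no. 1299.

\bibitem{Cap} A. \v{C}ap, \emph{Correspondence spaces and twistor spaces for parabolic geometries}, J. Reine Angew. Math. \textbf{582} (2005), 143--172.

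\bibitem{CS} A. \v{C}ap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{CCM} J. S. Case, S. N. Curry, and V. S. Matveev, \emph{On the Lichnerowicz conjecture for CR manifolds with mixed signature}, arXiv:1802.00083.

\bibitem{Erickson} J. W. Erickson, \emph{Higher rank parabolic geometries with essential automorphisms and nonvanishing curvature}, arXiv:2202.08881.

\bibitem{FMV} E. Falbel, M. Mion-Mouton, and J. M. Veloso, \emph{Cartan connections and path structures with large automorphism groups}, arXiv:2105.02090.

\bibitem{RankOne} C. Frances, \emph{A Ferrand-Obata theorem for rank one parabolic geometries}, arXiv:math/0608537.

\bibitem{FrancesCounter} C. Frances, \emph{About pseudo-Riemannian Lichnerowicz conjecture}, Transform. Groups \textbf{20} (2015), 1015--1022.

\bibitem{Freed} D. S. Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203} (1999), 31--52.

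\bibitem{Hwang} J.-M. Hwang, \emph{Varieties of minimal rational tangents of unbendable rational curves subordinate to contact structures}, arXiv:2101.05409.

\bibitem{HwangThe} J.-M. Hwang and D. The, \emph{Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures}, arXiv:2408.11459.

\bibitem{Ferrand} J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. \textbf{39} (1971), no. 5.

\bibitem{Makhmali} O. Makhmali, \emph{Differential geometric aspects of causal structures}, SIGMA \textbf{14} (2018), 080.

\bibitem{MM} M. Mion-Mouton, \emph{Geometrical compactifications of geodesic flows and path structures}, arXiv:2112.02900.

\bibitem{Obata} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

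\bibitem{Yamaguchi} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\bibitem{Zeghib} A. Zeghib, \emph{Killing fields in compact Lorentz $3$-manifolds}, J. Differential Geom. \textbf{43} (1996), 859--894.

\end{thebibliography}

\end{document}
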